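\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{shypothesis}[theorem]{Standing Hypothesis}
\newtheorem{reductions}[theorem]{Reductions and strategy}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbf K}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tG}{\tilde G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
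\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Derived completions for singular varieties]{Derived completions of Equivariant Algebraic K-Theory: the case of singular varieties with unipotent isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomason asked for a completion theorem in equivariant algebraic K-theory that needs no finiteness conditions. For singular schemes, Carlsson, Joshua and Pelaez gave one after passing to homotopy K-theory. For K-theory itself, Elmanto, Kubrak and Sosnilo gave one in characteristic zero when the stabilizers have no nontrivial unipotent elements, and showed that some hypothesis is necessary.

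We prove the derived completion theorem for K-theory itself, integrally, for every linear action of a reductive group on a projective scheme in characteristic zero, whatever the singularities and the stabilizers. We determine exactly the groups for which it holds on all projective, on all affine, and on all quasi-projective schemes. In characteristic $p$ it fails, already on a finite scheme, once the group has an element of order $p$. Finally we give a completion theorem valid for all actions over all fields, in which the Borel construction is formed with respect to unipotent subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a linear algebraic group $G$ act on a scheme $X$ over a field $k$. Carlsson and Joshua \cite{CJ} identified a derived completion of the equivariant G-theory of $X$ with the G-theory of the Borel construction. The main theorem of Carlsson, Joshua and Pelaez \cite{CJP} is the corresponding statement for homotopy K-theory, with $X$ normal and quasi-projective and $k$ infinite and perfect. Both arguments rest on homotopy invariance. They do not reach the spectrum $\bK(X,G)$ of equivariant perfect complexes on a singular $X$, which is the problem raised at the start of \cite{CJP}.

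Elmanto, Kubrak and Sosnilo \cite{EKS} solved this problem in characteristic zero when the identity component of every stabilizer is a torus. They also found a counterexample, the trivial action of $\mathbb G_a$ on $\Spec\Q[\epsilon]/\epsilon^2$. Their hypothesis excludes the situation closest to the compact one of Atiyah and Segal \cite{AS}, because a complete variety always has a geometric point fixed by a Borel subgroup. \emph{Our aim is to find out what survives of the completion theorem for K-theory when unipotent stabilizers are present.}

\begin{shypothesis}\label{hyp}
\begin{enumerate}[\rm(i)]
\item The field $k$ has characteristic zero unless we say otherwise. The group $G$ is smooth and affine, and we fix a closed embedding $G\subset\tG=\GL_n$. Groups, reductive ones included, need not be connected. A \emph{$G$-scheme} is separated and of finite type over $k$.
\item A $G$-scheme is \emph{linear} if it has an equivariant ample line bundle, and \emph{locally linear} if it is covered by linear $G$-stable open subschemes. Affine $G$-schemes are linear. By \cite{Su}, so are normal quasi-projective ones (take a norm if $G$ is disconnected), and normal $G$-schemes are locally linear if $G$ is connected.
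\item We call $G$ \emph{graded} if some cocharacter of $G_{\bar k}$ has only strictly positive weights on the Lie algebra of the unipotent radical; compare \cite{BDHK}. Reductive groups and their parabolic subgroups are graded. The groups $\mathbb G_a$ and $\mathrm{SL}_2\ltimes\A^2$ are not.
\end{enumerate}
\end{shypothesis}

The augmentation ideal $I\subset R(\tG)$ is generated by $a_i=[\wedge^ik^n]-\binom ni$ for $1\le i\le n$. For a $\bK(k,\tG)$-module $M$, let $M/a$ be the iterated cofiber of the $a_i$, and let $M^\wedge$ be the derived $I$-adic completion \cite[7.3]{Lu}. A map is an equivalence after completion if and only if it is one modulo $a$.

We use the simplicial model of the Borel construction, and put
\[
\bK(E\tG\times_GX)=\Tot\,\bK(\tG^{\bullet+1}\times_GX).
\]
Since $\tG$-torsors are Zariski locally trivial, this is the limit of $\bK(R)$ over all maps $\Spec R\to[X/G]$. It is therefore independent of the embedding and is the target used in \cite{EKS}. The $a_i$ vanish on each term, so it is complete, and pull-back gives the \emph{completion map}
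\[
c_X:\bK(X,G)^\wedge\longrightarrow\bK(E\tG\times_GX).
\]
The ind-scheme model of \cite{CJP} is unsuitable without homotopy invariance. Already for $G=1\subset\mathbb G_m$ and $X=\Spec k[\epsilon]/\epsilon^2$, the units $1+\epsilon x_1$ on $X\times(\A^m-0)$ form a compatible system that does not come from $X$.

\begin{reductions}\label{reductions}
\begin{enumerate}[\rm(i)]
\item If $X$ is locally linear, so is the $\tG$-scheme $Y=\tG\times_GX$. It has the same quotient stack and the same completion map, so we may work with $\tG$.
\item The map $c_Y$ is an equivalence for smooth $Y$. Along a resolution of singularities, the change in its fiber is governed by Hochschild homology.
\item In Hochschild homology, $c_Y$ compares the completion of $\tG$ along its unipotent variety with its completion at the identity. These formal schemes differ. We show that suitable coherent sheaves nevertheless have the same equivariant cohomology on both.
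\end{enumerate}
\end{reductions}

\begin{theorem}\label{main.1}
Let $X$ be a locally linear $G$-scheme over a field of characteristic zero.
\begin{enumerate}[\rm(i)]
\item The spectrum $\bK(X,G)$ is bounded below, and $\bK(X,G)^\wedge$ agrees with the derived completion along $\rho_G:\bK(k,G)\to\bK(k)$ used in \cite{CJP}.
\item If $X$ is proper over $k$ and $G$ is graded, for instance reductive, then $c_X$ is an equivalence:
\[
\bK(X,G)^\wedge_{\rho_G}\xrightarrow{\ \simeq\ }\bK(E\tG\times_GX).
\]
\item More generally, let $\Sigma\subset X$ be the reduced closure of the set of non-smooth points whose geometric stabilizer has a nontrivial unipotent element. Then $c_X$ is an equivalence in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $G$ is graded and $\Sigma$ is proper over $k$;
\item $\Sigma$ has a proper equivariant map to a $G$-scheme whose closed orbits over $\bar k$ have reductive stabilizers.
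\end{enumerate}
\end{enumerate}
\end{theorem}

Part (ii) applies to all complete spherical varieties, and to Schubert varieties with the action of a Borel subgroup. Case (b) applies whenever $G$ is reductive and $X$ is proper over an affine $G$-scheme. The next theorem shows that neither the condition on $G$ nor the one on the characteristic can be removed.

\begin{theorem}\label{main.2}
In \textup{(i)--(iii)} let $k$ have characteristic zero.
\begin{enumerate}[\rm(i)]
\item $c_X$ is an equivalence for all projective linear $G$-schemes if and only if $G$ is graded.
\item $c_X$ is an equivalence for all affine $G$-schemes if and only if $G$ is reductive.
\item $c_X$ is an equivalence for all linear $G$-schemes if and only if $G^0$ is a torus.
\item If $k$ has characteristic $p>0$ and $G(k)$ has an element of order $p$, there is a $G$-scheme $X$, finite over $k$, for which $\pi_0(c_X)$ is not surjective.
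\end{enumerate}
In \textup{(i)--(iii)} the counterexamples can be taken to be normal.
\end{theorem}

These failures all arise because $R(G)$ cannot tell a unipotent subgroup from the trivial one. If the Borel construction is allowed to have unipotent stabilizers, in the spirit of the theorem for families in \cite{AHJM}, no hypothesis is needed. Let $\tilde U\subset\tG$ be the group of upper unitriangular matrices.

\begin{theorem}\label{main.3}
Let $k$ be any field and $X$ any $G$-scheme. Let $\mathcal P_q\subset\Perf((\tG/\tilde U)^{q+1}\times X,G)$ be the thick subcategory generated by the pull-backs from $\Perf(X,G)$. Then
\[
\bK(X,G)^\wedge\xrightarrow{\ \simeq\ }\Tot\,\bK(\mathcal P_\bullet).
\]
If $k$ has characteristic zero and $X$ is locally linear, the target is $\Tot\,\bK((\tG/\tilde U)^{\bullet+1}\times X,G)$.
\end{theorem}

Here is how these results relate to earlier work.
\begin{enumerate}[\rm(i)]
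\item The closest work is \cite{EKS}. It contains the sufficiency in Theorem \ref{main.2}(iii), even for derived algebraic spaces, which we do not consider. We take from it the plan of combining resolution of singularities with trace methods, and our counterexamples in characteristic zero extend theirs. In \cite{EKS} the unipotent and formal loop stacks of \cite{BN,Ch} coincide. Here they do not, and Section \ref{sec.unip} supplies what is needed instead.
\item For smooth $X$ the theorem is known: see \cite{CJ} for the ind-scheme model and Krishna and Nath \cite[Theorem 1.1]{KN} for the simplicial one. The latter authors also treat homotopy K-theory under restrictions on the stabilizers, and they question two steps of \cite{CJP}. We use no result of \cite{CJP}, although Section \ref{sec.general} follows its reduction to a torus, which goes back to \cite{AS}.
\item Trace methods for stacks with unipotent stabilizers are due to Levy and Sosnilo \cite{LS}. The appendix adapts their construction to the form we need.
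\end{enumerate}
We do not give a geometric condition on an individual $X$ that is both necessary and sufficient for $c_X$ to be an equivalence.

\subsection{Conventions and terminology}
We work with stable $\infty$-categories and homological grading. Tensor products and limits are derived, and $\bK$ is nonconnective. For a localizing invariant $E$ we write $E(X,G)=E(\Perf[X/G])$. Hochschild homology $\HH$ is always taken \emph{over $\Q$}. A tower is \emph{pro-zero} if each term receives the zero transition map from some later term. Groups act on themselves by conjugation in the notations $[G/G]$ and $[(G\times Y)/G]$, and by translation in Borel constructions.

\subsection{Outline of the paper}
Section \ref{sec.basic} collects descent properties. Section \ref{sec.borel} compares the two completions, treats smooth schemes, and computes Hochschild homology on the Borel construction. Section \ref{sec.unip} proves the vanishing theorem behind Theorem \ref{main.1}. Sections \ref{sec.proof}, \ref{sec.counter} and \ref{sec.general} prove the three theorems in turn. One categorical construction is left to the appendix.

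\section{Equivariant K-theory and Hochschild homology: basic properties}\label{sec.basic}

In characteristic zero the stack $[X/G]$ has affine diagonal and finite cohomological dimension, and $R\Gamma$ commutes with colimits. If $X$ is locally linear, $\Dqc[X/G]$ is compactly generated by perfect complexes, also with supports in a closed substack \cite[Theorem B]{HR}. Localizing invariants therefore satisfy Mayer--Vietoris for $G$-stable open covers. If $X$ is linear, every coherent sheaf on $[X/G]$ is a quotient of a vector bundle.

\subsection{Truncating invariants}
A localizing invariant $E$ of $\Q$-linear categories is \emph{truncating} if $E(A)\simeq E(\pi_0A)$ for all connective associative $\Q$-algebras $A$. The fiber of the trace $\bK\to\HH^{hS^1}$ is truncating \cite{DGM}, and so is $\HH^{tS^1}$ \cite{Go}. By \cite[Theorem 3.3]{LT}, a truncating invariant preserves every cartesian square of connective algebras whose maps are surjective on $\pi_0$.

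By a \emph{modification of $X$ along $Z$} we mean one of the following two diagrams:
\begin{itemize}
\item the square formed by $X$, a closed $G$-subscheme $Z$, the blow-up $X'$ of $Z$, and $D=X'\times_XZ$;
\item the map $X_\red\to X$, in which case $Z$ is the support of the nilradical.
\end{itemize}
If $\square$ is a modification, we write $E(\square)$ for the total fiber of a functor $E$ on it.

\begin{theorem}\label{descent}
If $E$ is truncating, then $E(\square,G)=0$ for every modification $\square$ of a locally linear $G$-scheme $X$.
\end{theorem}

\begin{proof}
By Mayer--Vietoris we may assume that $X$ is linear. Let $R$ be a connective commutative algebra in $\Dqc[X/G]$. By Proposition \ref{resolution}, $E(\Perf R)$ is functorially an iterated fiber of finitely many spectra $E(\Lambda_jR)$, where each $\Lambda_j$ is exact and preserves connectivity. In particular $\Lambda_jR\to\Lambda_j\pi_0R$ is an isomorphism on $\pi_0$, and $\Lambda_j$ preserves cartesian squares and $\pi_0$-surjections. So the functor $R\mapsto E(\Perf R)$ inverts $R\to\pi_0R$, and it preserves cartesian squares of $\pi_0$-surjections.

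Suppose that $R$ is discrete and $J\subset R$ has square zero. Then
\[
R\simeq R/J\times_{R'}R/J,\qquad R'=\tau_{\le1}(R/J\otimes_RR/J),
\]
because $R/J\to R'$ has fiber $J/J^2=J$. As $\pi_0R'=R/J$, our functor inverts $R\to R/J$. Hence $E(-,G)$ inverts nilpotent closed immersions. It also satisfies Mayer--Vietoris for a cover by two closed $G$-subschemes.

For a blow-up, write the ideal of $Z$ as the image of a map $\mathcal E\to\cO_X$ from an equivariant vector bundle of positive rank. Let $Z^{\rm der}$ be its derived zero locus, and let $X^{\rm der}\subset\PP(\mathcal E)$ be the derived blow-up of $Z^{\rm der}$. The square formed by $X$, $Z^{\rm der}$, $X^{\rm der}$ and $\PP(\mathcal E)|_{Z^{\rm der}}$ becomes cartesian under every localizing invariant \cite{Kh}. By the first paragraph, applied over $X$ and over $\PP(\mathcal E)$, we may replace its corners by their classical truncations. The truncation of $X^{\rm der}$ is covered by the closed subschemes $X'$ and $\PP(\mathcal E)|_Z$, whose intersection is $D$. This gives a second cartesian square, and pasting the two proves the claim.
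\end{proof}

Applying the theorem to our two examples gives
\begin{equation}\label{trace}
\bK(\square,G)\simeq\HH(\square,G)^{hS^1}\simeq\HH(\square,G)_{hS^1}[1].
\end{equation}

\subsection{Resolution of singularities}\label{ssec.res}
There is a sequence of blow-ups $X_r\to\dots\to X_0=X_\red$, with $X_r$ smooth, whose centers lie over the singular locus of $X_\red$. It can be chosen compatibly with smooth morphisms, and hence equivariantly \cite{Te}. All its centers and exceptional divisors have dimension less than $\dim X$.

\subsection{Loop stacks}\label{ssec.loops}
Regard $\tG$ as a group over $\Q$, and let $Y$ be a locally linear $\tG$-scheme over $k$. Then $\HH(Y,\tG)$ is the algebra of functions on the derived loop stack $\cL[Y/\tG]$, formed over $\Q$. This identification is natural and multiplicative; see \cite{BFN} and also \cite{Ch,EKS}. We have $\cL B\tG=[\tG/\tG]$, and a representation maps to its character. Thus the $a_i$ act through class functions whose common zero set is the unipotent variety. The loop stack is affine over $[Y/\tG]$, so $\HH(Y,\tG)$ is bounded below.

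Base change along $\HH(k)\to k$ turns $\cL[Y/\tG]$ into the loop stack formed over $k$. The latter is $[\cL_kY/\tG]$, where
\[
\cL_kY=(\tG\times Y)\times_{Y\times_kY}Y
\]
is the derived scheme of pairs $(g,y)$ with $gy=y$. Its structure sheaf is a connective complex on $\tG\times Y$ with coherent homotopy sheaves.

\section{Derived completions and the Borel construction}\label{sec.borel}

For a localizing invariant $E$ and a locally linear $\tG$-scheme $Y$, put
\[
\Phi_E(Y)=\fib\bigl(E(Y,\tG)\to\Tot E(\tG^{\bullet+1}\times Y,\tG)\bigr).
\]
Then $c_Y$ is an equivalence if and only if $\Phi_{\bK}(Y)/a=0$.

\subsection{Smooth schemes and the completion along $\rho_G$}
The following is a form of Merkurjev's theorem \cite{Me} for spectra.

\begin{proposition}\label{kunneth}
If $Y$ is smooth, then $\bK(Y,\tG)\otimes_{\bK(k,\tG)}\bK(k)\simeq\bK(Y)$.
\end{proposition}

\begin{proof}
On smooth schemes $\bK$ is the K-theory of equivariant coherent sheaves, so it is connective and the theorems of \cite{Th} apply. Let $T\subset B\subset\tG$ be the diagonal torus and the standard Borel subgroup. The projective bundle theorem and homotopy invariance give
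\[
\bK(Y,\tG)\otimes_{\bK(k,\tG)}\bK(k,T)\simeq\bK(Y\times\tG/B,\tG)\simeq\bK(Y,T).
\]
Write $T=T'\times\mathbb G_m$, acting on $\A^1$ through the last factor. Consider the product map
\[
\bK(Y,T)\otimes_{\bK(k,T)}\bK(W,T)\to\bK(Y\times W,T).
\]
It is an equivalence for $W=\A^1$ by homotopy invariance, and for $\A^1$ with supports at $0$ by d\'evissage. By localization it is one for $W=\A^1-0=T/T'$. Thus $\bK(Y,T)\otimes_{\bK(k,T)}\bK(k,T')\simeq\bK(Y,T')$, and we finish by induction on the rank.
\end{proof}

The completion $M^\wedge_{\rho_G}$ of a $\bK(k,G)$-module is $\Tot(M\otimes\bK(k)^{\otimes\bullet+1})$, with tensor products over $\bK(k,G)$ \cite{Ca}.

\begin{proposition}\label{carlsson}
If $M$ is bounded below, then $M^\wedge_{\rho_G}\simeq M^\wedge$.
\end{proposition}

\begin{proof}
Proposition \ref{kunneth} for $Y=\tG/G$ gives $R(G)/IR(G)=K_0(\tG/G)$. The classes of rank zero on this connected quasi-projective variety form a nilpotent ideal. So $IR(G)$ contains a power of the augmentation ideal $I_G$.

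The module $M^\wedge_{\rho_G}$ is $I$-complete, being a limit of $\bK(k)$-modules. It remains to show that $N\simeq N^\wedge_{\rho_G}$ for $N=M/a$. The fiber of this map is $\psi(N)=\holim_mN\otimes J^{\otimes m}$, where $J=\fib(\rho_G)$ is connective. The exact functor $\psi$ kills $\bK(k)$-modules, among them the discrete modules annihilated by $I_G$. Each $\pi_iN$ is annihilated by a power of $I_G$, so $\psi(\tau_{<j}N)=0$ for every $j$. Hence $\psi(N)=\psi(\tau_{\ge j}N)$ is $(j-1)$-connective for every $j$, and it vanishes.
\end{proof}

\begin{corollary}[compare \cite{CJ,KN}]\label{smooth}
If $Y$ is smooth, then $\Phi_{\bK}(Y)/a=0$.
\end{corollary}

\begin{proof}
Proposition \ref{kunneth}, applied to the schemes $\tG^q\times Y$, shows that the product map
\[
\bK(Y,\tG)\otimes\bK(k)^{\otimes\bullet+1}\to\bK(\tG^{\bullet+1}\times Y,\tG)
\]
is an equivalence of cosimplicial spectra. Now use Proposition \ref{carlsson}.
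\end{proof}

\subsection{Hochschild homology on the Borel construction}

\begin{lemma}\label{KvsHH}
For a modification $\square$ of $Y$, we have $\Phi_{\bK}(\square)/a=0$ if and only if $\Phi_{\HH}(\square)/a=0$.
\end{lemma}

\begin{proof}
Each $\tG^{q+1}\times\square$ is again a modification, so \eqref{trace} gives $\Phi_{\bK}(\square)/a\simeq(\Phi_{\HH}(\square)/a)^{hS^1}$. For a rational spectrum $N$ with $S^1$-action there is a cofiber sequence $N^{hS^1}[-2]\to N^{hS^1}\to N$. So $N^{hS^1}$ vanishes exactly when $N$ does.
\end{proof}

Let $\fm\subset\cO_{\tG}$ be the ideal of the identity. Let $\cH(Y)\in\Dqc[\tG/\tG]$ be the direct image of the structure sheaf of $\cL[Y/\tG]$, and put
\[
M_m(Y)=R\Gamma([\tG/\tG],\cH(Y)\otimes\fm^m).
\]
These are $\HH(Y,\tG)$-modules, bounded below uniformly in $m$. By \S\ref{ssec.loops},
\begin{equation}\label{overk}
M_m(Y)\otimes_{\HH(k)}k\simeq R\Gamma([(\tG\times Y)/\tG],\cO_{\cL_kY}\otimes\fm^m).
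\end{equation}

\begin{lemma}\label{HHborel}
There is a natural $\HH(Y,\tG)$-linear equivalence $\Phi_{\HH}(Y)\simeq\holim_mM_m(Y)$.
\end{lemma}

\begin{proof}
Let $e:\Spec\Q\to[\tG/\tG]$ be the identity element, and let $\cA=e_*\cO$. For $F\in\Dqc[\tG/\tG]$ put
\[
\Psi(F)=\fib\bigl(R\Gamma(F)\to\Tot R\Gamma(F\otimes\cA^{\otimes\bullet+1})\bigr).
\]
Loop stacks commute with fiber products, so $\Phi_{\HH}(Y)=\Psi(\cH(Y))$.

We have $\Psi(F\otimes\cA)=0$ for every $F$, since the cosimplicial object then splits. The trivial representation is a summand of $\Q[\tG]$. So $\fm^j/\fm^{j+1}$ is a summand of $\cA\otimes\Sym^j\mathfrak{gl}_n^*$, and $\Psi(F\otimes\fm^j/\fm^{j+1})=0$. It follows that $\Psi(F)\simeq\holim_m\Psi(F\otimes\fm^m)$.

By the Artin--Rees lemma, the uniformly bounded complexes of vector spaces $e^*\fm^m$ form a pro-zero tower. Hence so do the $\cA\otimes\fm^m=e_*e^*\fm^m$, and $\holim_mR\Gamma(F\otimes\fm^m\otimes\cA^{\otimes q+1})=0$ for all $q\ge0$. Therefore $\Psi(F)\simeq\holim_mR\Gamma(F\otimes\fm^m)$.
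\end{proof}

The next lemma lets us work with \eqref{overk}, where the sheaves are coherent, for an arbitrary field $k\supset\Q$.

\begin{lemma}\label{nakayama}
Let $\{N_m\}$ be a uniformly bounded below tower of $\HH(k)$-modules, and let $\bar N_m=N_m\otimes_{\HH(k)}k$. Then all the towers $\{\pi_jN_m\}_m$ are pro-zero if and only if all the towers $\{\pi_j\bar N_m\}_m$ are. Otherwise the first degree $j$ in which this fails is the same for both, and in that degree the two towers are pro-isomorphic.
\end{lemma}

\begin{proof}
Suppose that $\{\pi_iN_m\}$ is pro-zero for all $i<j$. Then $\{\tau_{<j}N_m\}$ is a finite extension of pro-zero towers, so we may replace $N_m$ by $\tau_{\ge j}N_m$. As $\HH(k)$ is connective with $\pi_0=k$, the module $\bar N_m$ is then $j$-connective and $\pi_j\bar N_m=\pi_jN_m$. The lemma follows by induction on $j$.
\end{proof}

\section{A vanishing theorem for unipotent isotropy}\label{sec.unip}

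In this section $G$ is arbitrary and $\fm\subset\cO_G$ is the ideal of the identity. For a $G$-scheme $Z$, let
\[
N(Z)=\{(u,z)\in G\times Z:\ u\text{ unipotent},\ uz=z\},
\]
with its reduced structure. Put $\cN(Z)=[N(Z)/G]$, and let $\fn=\fm\,\cO_{N(Z)}$ be the ideal of the unit section.

\begin{definition}
We say that $Z$ \emph{satisfies} (V) if the tower $\{H^i(\cN(Z),\fn^mF)\}_m$ is pro-zero for every $i$ and every coherent sheaf $F$ on $\cN(Z)$.
\end{definition}

The stack $\cN(Z)$ is the reduced unipotent locus in the inertia stack of $[Z/G]$. So (V) depends only on $[Z_\red/G]$. For a coherent sheaf $F$ on $N(Z)$, the towers $\{\Tor_i^{\cO_G}(F,\cO_G/\fm^m)\}_m$ with $i>0$ are pro-zero by the Artin--Rees lemma, and they vanish for $i>\dim G$. Hence
\begin{equation}\label{artinrees}
\{F\otimes\fm^m\}_m\to\{\fn^mF\}_m\quad\text{is a pro-isomorphism.}
\end{equation}

\begin{lemma}\label{complexes}
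Let $Z\subset Y$ be a closed $G$-subscheme satisfying \textup{(V)}. Let $P$ be a bounded below complex on $[(G\times Y)/G]$ whose homotopy sheaves are coherent and supported on $N(Z)$. Then $\{\pi_jR\Gamma(P\otimes\fm^m)\}_m$ is pro-zero for every $j$.
\end{lemma}

\begin{proof}
Tensoring with $\fm^m$ preserves connectivity and $R\Gamma$ has finite cohomological dimension. So for fixed $j$ only finitely many homotopy sheaves of $P$ contribute, independently of $m$. Each of them is a finite extension of coherent sheaves on $\cN(Z)$. For these the claim follows from \eqref{artinrees} and (V).
\end{proof}

\begin{lemma}\label{permanence}
Suppose that $Z$ satisfies \textup{(V)}. Then so does $Z'$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item There is a proper equivariant map $Z'\to Z$.
\item $Z$ is closed in $Z'$, and the geometric stabilizers on $Z'-Z$ have no nontrivial unipotent elements.
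\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be coherent on $\cN(Z')$. In case (i) the map $f:N(Z')\to G\times Z$ is proper with image in $N(Z)$. Apply Lemma \ref{complexes} to $P=Rf_*F$, and use the projection formula and \eqref{artinrees}. In case (ii) the ideal $\fn$ vanishes over $Z'-Z$, because $N(Z')$ is reduced. So $\fn F$ is supported on $N(Z)$, and we apply Lemma \ref{complexes} and \eqref{artinrees} to $P=\fn F$.
\end{proof}

\begin{theorem}\label{vanishing}
Condition \textup{(V)} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The closed orbits of $Z_{\bar k}$ have reductive stabilizers.
\item $G$ is graded and $Z$ is proper over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By flat base change we may assume that $k=\bar k$.

\emph{Step 1.} Let $Z$ be affine, and let $L\subset G$ be a reductive subgroup such that every $L$-orbit closure in $N(Z)$ meets the unit section. We claim that for every $L$-equivariant finitely generated module $F$ over $A=k[N(Z)]$,
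\begin{equation}\label{rees}
(\fn^mF)^L=0\qquad\text{for }m\gg0.
\end{equation}
An invariant function in $\fn$ is constant on orbit closures, so it vanishes everywhere. As $A$ is reduced, $\fn^L=0$. So the invariant subalgebra of the Rees algebra $\bigoplus_m\fn^m$ is $A^L$, placed in degree zero. Since $L$ is reductive, $\bigoplus_m(\fn^mF)^L$ is finitely generated over this subalgebra. This proves \eqref{rees}. Invariants of Rees algebras are used in the same way for coherent completeness in \cite{AHR}.

\emph{Step 2.} Let $G$ be reductive and $Z$ affine. Suppose that $(u,z)\in N(Z)$ has a closed orbit. Its stabilizer is reductive by Matsushima's theorem, and contains $u$ as a central element. In characteristic zero the closure of $\langle u\rangle$ is a connected unipotent group, so $u=1$. Every orbit closure contains a closed orbit, so Step 1 applies with $L=G$. There is no higher cohomology, and therefore $H^*(\cN(Z),\fn^mF)=0$ for $m\gg0$.

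\emph{Step 3.} We prove (i). The stack $[Z/G]$ has affine diagonal. By \cite[Theorem 1.1]{AHR}, each closed point, with reductive stabilizer $H$, lies in the image of an affine \'etale map $[\Spec A/H]\to[Z/G]$. Finitely many of these maps form a cover. Because they are affine, each term $\mathcal W_q$ of the \v Cech nerve is a finite disjoint union of quotients of affine schemes by reductive groups.

The stabilizers of $\mathcal W_q$ have finite index in those of $[Z/G]$, so they contain the same unipotent elements. Hence $\cN(\mathcal W_q)=\cN(Z)\times_{[Z/G]}\mathcal W_q$. By Step 2, each term of the first quadrant spectral sequence
\[
H^i(\cN(\mathcal W_q),\fn^mF)\Longrightarrow H^{i+q}(\cN(Z),\fn^mF)
\]
vanishes for $m\gg0$. So does the abutment in each fixed degree.

\emph{Step 4.} We prove (ii). By Lemma \ref{permanence}(i) we may take $Z=\Spec k$, so that $N(Z)$ is the unipotent variety of $G^0$. Write $G^0=L\ltimes U$, with $L$ reductive and $U$ the unipotent radical, and let $\fu=\operatorname{Lie}U$. After conjugation, a maximal torus of $L$ has a cocharacter with positive weights on $\fu$. The Weyl group of $L$ permutes the weights of $\fu$. So the sum $\lambda$ of the Weyl conjugates of this cocharacter still has positive weights on $\fu$, and it is central in $L$.

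Let $g=lu$ be unipotent, with $l\in L$ and $u\in U$. Then $\lambda(t)g\lambda(t)^{-1}\to l$ as $t\to0$. The element $l$ is unipotent, so the closure of its $L$-conjugacy class contains $1$. Thus Step 1 applies to $L$. Finally,
\[
H^i(G,\fn^mF)\subset H^i(G^0,\fn^mF)=H^i(\fu,\fn^mF)^L,
\]
and the last group is a subquotient of $(\wedge^i\fu^*\otimes\fn^mF)^L$. This vanishes for $m\gg0$, by \eqref{rees} applied to $\wedge^i\fu^*\otimes F$.
\end{proof}

\section{Reduction to the smooth case and proof of Theorem \ref{main.1}}\label{sec.proof}

\begin{proposition}\label{onestep}
Let $\square$ be a modification of a locally linear $\tG$-scheme $Y$ along $Z$. If $Z$ satisfies \textup{(V)}, then $\Phi_{\bK}(\square)/a=0$.
\end{proposition}

\begin{proof}
Each corner $Y'$ of $\square$ is proper over $Y$. So the direct image of $\cO_{\cL_kY'}$ on $[(\tG\times Y)/\tG]$ is bounded below, with coherent homotopy sheaves supported on $\{(g,y):gy=y\}$. Let $P$ be the total fiber of these direct images. It vanishes over $Y-Z$, where the modification is trivial. The complex $P/a$ also vanishes wherever $g$ is not unipotent. Thus $P/a$ is supported on $N(Z)$.

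By \eqref{overk} and the projection formula,
\[
(M_m(\square)/a)\otimes_{\HH(k)}k\simeq R\Gamma(P/a\otimes\fm^m).
\]
By Lemmas \ref{complexes} and \ref{nakayama}, the tower $\{M_m(\square)/a\}$ has pro-zero homotopy groups, so its homotopy limit vanishes. That limit is $\Phi_{\HH}(\square)/a$ by Lemma \ref{HHborel}. We conclude by Lemma \ref{KvsHH}.
\end{proof}

\begin{theorem}\label{criterion}
If the non-smooth locus $S$ of a locally linear $\tG$-scheme $Y$ satisfies \textup{(V)}, then $c_Y$ is an equivalence.
\end{theorem}

\begin{proof}
Write $\delta=\Phi_{\bK}/a$. We use induction on $\dim Y$, starting from the empty scheme. By Lemma \ref{permanence}(i), every $\tG$-scheme whose reduction is proper over $S$ satisfies (V). The support of the nilradical lies in $S$, so $\delta(Y)\simeq\delta(Y_\red)$ by Proposition \ref{onestep}.

Take a resolution $Y_r\to\dots\to Y_0=Y_\red$ as in \S\ref{ssec.res}, with centers $Z_i$ and exceptional divisors $D_i$. These schemes and their non-smooth loci satisfy (V). By induction $\delta(Z_i)=\delta(D_i)=0$. Proposition \ref{onestep} then gives $\delta(Y_i)\simeq\delta(Y_{i+1})$. Finally $\delta(Y_r)=0$ by Corollary \ref{smooth}.
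\end{proof}

\begin{proof}[Proof of Theorem \ref{main.1}]
By \eqref{trace} and \S\ref{ssec.loops}, $\bK(\square,G)$ is bounded below for every modification. The K-theory of a smooth $G$-scheme is connective. Induction on the dimension, using \S\ref{ssec.res}, shows that $\bK(X,G)$ is bounded below. Proposition \ref{carlsson} now gives (i).

In both cases of (iii), $\Sigma$ satisfies (V), by Theorem \ref{vanishing} and Lemma \ref{permanence}(i). By Lemma \ref{permanence}(ii), so does the non-smooth locus of $X$. The non-smooth locus of $Y=\tG\times_GX$ has the same quotient stack, so Theorem \ref{criterion} applies to $Y$. This proves (iii), and (ii) is a special case.
\end{proof}

\section{Counterexamples and proof of Theorem \ref{main.2}}\label{sec.counter}

\subsection{Characteristic zero}
Let $Q$ be the quadric cone $xy=z^2$, taken either in $\A^3_\Q$ or in $\PP^3_\Q$. It is geometrically normal. All groups act trivially on it.

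\begin{proposition}\label{failure}
Let $k'/k$ be finite, and let $H\subset G_{k'}$ be a split connected solvable subgroup that is not graded. Then $c_X$ is not an equivalence for the normal $G$-scheme $X=(G_{k'}/H)\times_\Q Q$.
\end{proposition}

\begin{proof}
The completion map depends only on the stack $BH\times_\Q Q$ over $B\GL_{n,\Q}$, so we may take $k=k'$. Put $Y=\tG_k/H$. Write $H=T\ltimes U$, and let $t_1,\dots,t_r$ be a basis of the characters of $T$.

\emph{Step 1: $\Phi_{\HH}(Y)/a\ne0$.} The images of the $a_i$ in $R(H)=R(T)$ lie in the ideal generated by the $1-t_j$. So they act nilpotently on the iterated cofiber $\Phi_{\HH}(Y)/(1-t)$, and it suffices to show that this cofiber is nonzero. By Lemma \ref{HHborel} it is $\holim_mN_m$, where $N_m=M_m(Y)/(1-t)$.

The loop stack of $BH$ over $k$ is $[H/H]$, and the $1-t_j$ form a regular sequence cutting out $[U/H]=\cN(Y)$. By \eqref{overk}, \eqref{artinrees} and the exponential map, the tower $\{N_m\otimes_{\HH(k)}k\}$ is pro-isomorphic to the tower
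\[
R\Gamma(H,\fn^m)=\bigoplus_{i\ge m}R\Gamma(H,\Sym^i\fu^*),\qquad\fu=\operatorname{Lie}U.
\]

The weights of $\fu$ are sums of weights of $\fu/[\fu,\fu]$. Since $H$ is not graded, no cocharacter is positive on all the latter. So some nontrivial combination of them with nonnegative integer coefficients is zero. The corresponding monomial on $\fu/[\fu,\fu]$ is $H$-invariant, and its powers show that $(\Sym^i\fu^*)^H\ne0$ for infinitely many $i$.

By Lemma \ref{nakayama}, some tower $\{\pi_jN_m\}$ is therefore pro-isomorphic to a tower $\{\bigoplus_{i\ge m}V_i\}$ with infinitely many $V_i\ne0$. Its $\lim^1$ is $\prod V_i/\bigoplus V_i\ne0$. By the Milnor sequence, $\holim_mN_m\ne0$.

\emph{Step 2.} Let $\square$ be the blow-up square of the vertex of $Q$. Its other three corners are smooth of dimension at most $2$, so their groups $\HH_j$ vanish for $j\ge3$. The Hochschild homology sheaves of $Q$ in degrees $\ge3$ are supported at the vertex, and the one in degree $3$ has $\Omega^3_Q\ne0$ as a summand. So $\HH_3(Q)\ne0$, and hence $\HH(\square)\ne0$.

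By Lemma \ref{HHborel} and the K\"unneth formula,
\[
\Phi_{\HH}(Y\times\square)/a\simeq\holim_m\bigl(M_m(Y)/a\otimes_\Q\HH(\square)\bigr).
\]
The complex $\HH(\square)$ has a shift of $\Q$ as a summand, so this limit is nonzero by Step 1. Lemma \ref{KvsHH} gives $\Phi_{\bK}(Y\times\square)/a\ne0$. Three corners of $Y\times\square$ are smooth, so $\Phi_{\bK}(Y\times Q)/a\ne0$ by Corollary \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.2}(i)--(iii)]
The conditions are sufficient by Theorem \ref{main.1}. For (ii) we use that closed orbits in an affine scheme have reductive stabilizers, and for (iii) that $\Sigma$ is empty. For necessity we apply Proposition \ref{failure}.

If $G$ is not graded, let $H$ be a split Borel subgroup over a finite extension, and take $Q$ projective. The group $H$ is not graded, since its unipotent radical contains that of $G$, and $X$ is projective. If $G$ is not reductive, let $H$ be its unipotent radical and take $Q$ affine; then $X$ is affine. If $G^0$ is not a torus, take $H\cong\mathbb G_a$ over a finite extension.
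\end{proof}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem \ref{main.2}(iv)]
Let $\sigma\in G(k)$ have order $p$, and let $C=\langle\sigma\rangle$. We attach a subset of $\mathbb N$ to each class in $\pi_0\bK(E\tG\times_GX)$, for a suitable $X$. We then show that all subsets occur, but only countably many occur on the image of $c_X$.

\emph{Step 1: the scheme $X$.} Since $C$ acts freely on $G$, we have $H^1(C,k[G])=0$. So there is $f\in k[G]$ with $\sigma^{-1}f=f+1$. Let $W\subset k[G]$ be a finite-dimensional $G$-submodule containing $1$ and $f$, and put $V=(W/k)^*$. Choose $w\in W^*$ with $w(1)=1$. Then $\eta(g)=gw-w$ is a cocycle with values in $V$. Evaluation at $f$ is a $C$-invariant linear form $\phi$ on $V$, and $\phi(\eta(\sigma))=1$.

Let $A=\Sym V/\Sym^{\ge p}V$ and $X=\Spec A$. As $(A_{>0})^p=0$, the truncated exponential is a homomorphism $A_{>0}\to A^\times$. So the cocycle $\exp\eta$ defines an equivariant line bundle $\ell$ on $X$, trivial at the closed point. The form $\phi$ induces a $C$-invariant map of graded rings $A\to A'=k[\epsilon]/\epsilon^p$. Under it $\ell$ becomes the character $\sigma\mapsto\exp\epsilon$, which identifies $k[C]$ with $A'$.

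\emph{Step 2: the invariant.} Restrict along $C^{\bullet+1}\times_C\Spec A'\to\tG^{\bullet+1}\times_GX$ and apply the Dennis trace. This gives
\[
\bK(E\tG\times_GX)\to\bK(A')^{hC}\to\mathrm{THH}(A')^{hC}\to(k\otimes_{A'}k)^{hC},
\]
where $C$ acts trivially. On $\pi_0$ we obtain maps
\[
\theta_j:\pi_0\bK(E\tG\times_GX)\to\operatorname{Hom}\bigl(H_j(C,k),\Tor_j^{A'}(k,k)\bigr)\cong k.
\]
The map $\theta_j(\ell)$ is the standard isomorphism $H_j(C,k)\cong\Tor_j^{k[C]}(k,k)$. So $\theta_j(\ell-1)\ne0$ for all $j>0$. Define the \emph{support} of a class $x$ to be $\{i\in\mathbb N:\theta_{2i+1}(x)\ne0\}$.

\emph{Step 3: every subset is a support.} Let $S$ be a graded $k$-algebra concentrated in weights $0,\dots,p-1$. The relative K-theory of $S\to S_0$ is its relative $\mathrm{TC}$ \cite{DGM}. The spectrum $\mathrm{THH}(S)$ is graded, and the cyclotomic Frobenius multiplies weights by $p$ \cite[Appendix A]{AMMN}. The part of weight $v$ is $(v/(p-1)-1)$-connective, so the sum over the weights is also a product, compatibly with Tate constructions. Hence relative K-theory splits, naturally in $S$, as a product over the positive integers $v$ prime to $p$. The $v$-th factor is built from the weights $v,pv,p^2v,\dots$.

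The structure sheaf of $\tG^{\bullet+1}\times_GX$ is graded in this way. By Zariski descent and totalization, the fiber of $\bK(E\tG\times_GX)\to\bK(E\tG\times_G\Spec k)$ splits as such a product too. The group $\Tor^{A'}_{2i+1}(k,k)$ has weight $pi+1$. So on this fiber $\theta_{2i+1}$ depends only on the factor $v=pi+1$. Given $\Omega\subset\mathbb N$, project $\ell-1$ to the factors $pi+1$ with $i\in\Omega$. The resulting class has support $\Omega$.

\emph{Step 4: the image of $c_X$.} In characteristic $p$ we have $R(C)=\mathbb Z$. So the $a_i$ vanish in $R(C)$, and $\bK(\Spec A',C)$ is complete. The composite of $c_X$ with the map to $\bK(A')^{hC}$ therefore factors through $\bK(\Spec A',C)$. A class in $K_0(\Spec A',C)$ is a difference of representations of $C$ on free $A'$-modules, so it is defined over a finitely generated subfield of $k$. Extending the field does not change its support. Up to isomorphism there are only countably many finitely generated fields with such a pair of representations. So only countably many supports occur on the image of $\pi_0(c_X)$, and this map is not surjective.
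\end{proof}

\section{Reduction to a torus and proof of Theorem \ref{main.3}}\label{sec.general}

In this section $k$ is any field. Let $B=T\ltimes\tilde U\subset\tG$ be the standard Borel subgroup, and let $t_1,\dots,t_n$ be the coordinate characters of $T$. Put
\[
\cR=\Perf(k,\tG),\qquad\cF=\Perf(k,B),\qquad\cB=\cF\otimes_{\Perf(k,T)}\Perf(k).
\]
Tensor products of categories are idempotent completed. Over these rigid categories they preserve fully faithful functors and localization sequences. The category $\cF$ is generated by characters, so $\cB$ is generated by its unit. We begin with an equivariant form of Bass's fundamental theorem.

\begin{lemma}\label{bass}
For a $\Perf(k,T)$-linear category $\cC$, the spectrum $\bK(\cC)/(1-t_1,\dots,1-t_n)$ is a natural retract of $\bK(\cC\otimes_{\Perf(k,T)}\Perf(k))$.
\end{lemma}

\begin{proof}
Put $E(W)=\bK(\cC\otimes_{\Perf(k,T)}\Perf(W,T))$ and $E=\bK(\cC)$. Let $T$ act on $\PP^1=\PP(1\oplus t_j)$, with standard charts $\A^1_0$ and $\A^1_\infty$. By localization, $E(\mathbb G_m)$ is the cofiber of $E(\PP^1)\to E(\A^1_0)\oplus E(\A^1_\infty)$. The bundles $\cO$ and $\cO(-1)$ identify $E(\PP^1)$ with $E\oplus E$, and the map factors as
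\[
E\oplus E\xrightarrow{\left(\begin{smallmatrix}1&1\\1&t_j\end{smallmatrix}\right)}E\oplus E\longrightarrow E(\A^1_0)\oplus E(\A^1_\infty).
\]
The second arrow is pull-back, and it is split by restriction to the two fixed points. So $E/(1-t_j)$ is a natural $\bK(k,T)$-linear retract of $E(\mathbb G_m)$. Apply this successively for $j=1,\dots,n$. The tensor product of the $n$ categories $\Perf(\mathbb G_m,T)$ is $\Perf(T,T)=\Perf(k)$.
\end{proof}

\begin{proposition}\label{amitsur}
For every $\cR$-linear category $\cC$ we have $\bK(\cC)^\wedge\simeq\Tot\,\bK(\cC\otimes\cB^{\otimes\bullet+1})$, with tensor products over $\cR$.
\end{proposition}

\begin{proof}
Call a functor $F$ from $\cR$-linear categories to spectra \emph{good} if $F(\cC)\simeq\Tot F(\cC\otimes\cB^{\otimes\bullet+1})$ for all $\cC$. Good functors are closed under shifts, cofibers and retracts. The functor $\bK(-\otimes\cB)$ is good, because its cosimplicial object splits. By Lemma \ref{bass}, $\bK(-\otimes\cF)/(1-t)$ is good.

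In $K_0(\cF)=R(T)$ we have $\prod_j(x-t_j)\equiv(x-1)^n$ modulo $I$, and so $(1-t_j)^n\in IR(T)$. Thus each $1-t_j$ is a nilpotent endomorphism of the module $\bK(\cF)/a$. This module is then a retract of its quotient by high powers of the $1-t_j$, so it lies in the thick subcategory generated by $\bK(\cF)/(1-t)$. Hence $\bK(-\otimes\cF)/a$ is good.

Since $R\Gamma(\tG/B,\cO)=k$, derived induction is an $\cR$-linear retraction of $\cR\to\cF$. So $\bK(-)/a$ is good. The $a_i$ vanish in $K_0(\cB)$, so the totalization in the statement is complete, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.3}]
Let $\cY$ be the quotient of a $G$-scheme by $G$. Let $\cY'\to\cY$ be the associated $\tG/B$-bundle, and let $\cY''\to\cY'$ be the $T$-torsor given by $\tG/\tilde U$.

The functor $\Perf(\cY)\otimes_\cR\cF\to\Perf(\cY')$ is fully faithful. Indeed, by base change, on both sides the mapping spectrum from $P\otimes V$ to $P'\otimes V'$ is $\map(P,P'\otimes R\operatorname{ind}_B^{\tG}(V^*\otimes V'))$.

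The functor $\Perf(\cY')\otimes_{\Perf(k,T)}\Perf(k)\to\Perf(\cY'')$ is also fully faithful. On objects coming from $P,P'\in\Perf(\cY')$ it induces the map
\[
\bigoplus_\chi\map(P,P'\otimes\chi)\to\map\Bigl(P,\bigoplus_\chi P'\otimes\chi\Bigr),
\]
where $\chi$ runs over the characters of $T$. This is an equivalence, because cohomology commutes with direct sums of uniformly bounded complexes.

So $\Perf(\cY)\otimes_\cR\cB\to\Perf(\cY'')$ is fully faithful. Since $\cB$ is generated by its unit, induction on $q$ gives $\Perf(X,G)\otimes\cB^{\otimes q+1}\simeq\mathcal P_q$, compatibly with the cosimplicial structure. Proposition \ref{amitsur} now gives the first assertion.

In characteristic zero, for locally linear $X$, the perfect complexes are compact generators of $\Dqc[X/G]$. As $\tG/\tilde U$ is quasi-affine, their pull-backs are compact generators on $[((\tG/\tilde U)^{q+1}\times X)/G]$. So $\mathcal P_q$ consists of all perfect complexes.
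\end{proof}

\section{Appendix: resolutions by connective algebras}

The construction below is that of Levy and Sosnilo \cite{LS}. We carry it out for all algebras on a stack at once, in order to see that it is exact in the algebra.

\begin{proposition}\label{resolution}
Let $X$ be a linear $G$-scheme in characteristic zero, and let $d\ge1$ bound the cohomological dimension of $[X/G]$. There are exact functors $\Lambda_0,\dots,\Lambda_d:\Dqc[X/G]\to D(\Q)$, preserving connective objects, with the following properties. For a connective commutative algebra $R$, the $\Lambda_jR$ are associative $\Q$-algebras, and there are Verdier sequences
\[
\cC_j(R)\to\Perf(\Lambda_jR)\to\cC_{j+1}(R),\qquad0\le j<d.
\]
Here $\cC_0(R)=\Perf(R)$, and $\cC_d(R)$ has idempotent completion $\Perf(\Lambda_dR)$. All of this is functorial in $R$.
\end{proposition}

\begin{proof}
Consider a small stable $\Q$-linear category $\cC$ with a class $\cS$ of objects closed under equivalence and under $[-1]$. An \emph{inflation} is a map in $\cC$ with cofiber in $\cS$. For $Y\in\operatorname{Ind}\cC$, write $Y\ge j$ if $\map(S,Y)$ is $j$-connective for all $S\in\cS$. Say that $(\cC,\cS)$ has \emph{width} $\le e$ if
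\begin{enumerate}[\rm(a)]
\item $\cC$ is thickly generated by objects $S\in\cS$ with $S\ge-e$;
\item every $C\in\cC$ has an inflation $C\to C'$ with $C'\ge-e$.
\end{enumerate}
A biexact functor $h:\cC^{\rm op}\times\cC\to D(\Q)$ is \emph{positive} if every class in $\pi_{-1}h(S,C)$, with $S\in\cS$, is killed by some inflation of $C$. By shifting $S$, the same then holds in all negative degrees.

For $Y\in\operatorname{Ind}\cC$, put $hY=\colim_{C\to Y}h(-,C)\in\operatorname{Ind}\cC$, and put $\hat h(W,Y)=\map(W,hY)$. If $Y\ge0$, every map $C\to Y$ extends along every inflation of $C$, since the obstruction lies in some $\pi_{-1}\map(S,Y)=0$. Consequently
\begin{equation}\label{pos}
h\text{ positive and }Y\ge0\quad\Longrightarrow\quad hY\ge0.
\end{equation}

\emph{Step 1: the initial pair.} Let $\cC_0=\Perf[X/G]$, and let $\cS_0$ consist of the bounded complexes of vector bundles in degrees $\le0$. Every connective complex is $\ge-d$. Every perfect complex is a bounded complex of vector bundles, and its brutal truncation $C\to\sigma_{\ge0}C$ is an inflation. So the width is $\le d$.

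For connective $F\in\Dqc[X/G]$, the functor $h_0^F(C,C')=\map(C,F\otimes C')$ is positive. To see this, view a class in $\pi_{-1}h_0^F(S,C)$ as a map $C^\vee\to(S^\vee\otimes F)[1]$. The category $\Dqc[X/G]$ is the derived category of quasi-coherent sheaves \cite[Theorem 1.2]{HNR}. So the connective complex $S^\vee\otimes F$ is a filtered colimit of bounded complexes of vector bundles in degrees $\ge0$. By compactness our map factors through $V[1]$ for one such complex $V$. The dual of $\fib(C^\vee\to V[1])\to C^\vee$ is an inflation, with cofiber $V^\vee$, and it kills the class.

\emph{Step 2: lowering the width.} Let $(\cC,\cS)$ have width $\le e$, with $e\ge1$. By \cite{Pa}, $\operatorname{Ind}\cC$ has a weight structure whose nonnegative objects are the $Y\ge0$. The objects of $\cS$ are nonpositive, and the heart is closed under direct sums. The generators in (a) have bounded weights, so each is finitely built from objects of the heart. Let $P$ be the direct sum of all the objects so used, and let $\cD\supset\cC$ be the thick subcategory generated by $P$.

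The algebra $\map(P,P)$ is connective. So $\cD$ has a bounded weight structure $(\cD_{\le0},\cD_{\ge0})$ with $P$ in its heart, compatible with the one on $\operatorname{Ind}\cC$ \cite{Bo}. In particular each $Y\in\cD$ has a map $Y\to Y^+$ with $Y^+\in\cD_{\ge0}$ and with cofiber in $\cD_{\le0}$. Let $\cC'=\cD/\cC$, and let $\cS'$ be the image of $\cD_{\le0}$.

For biexact $h$ on $\cC$ and $W,Y\in\cD$, put
\[
h'(W,Y)=\operatorname{cofib}\Bigl(\colim_{C\to Y}\hat h(W,C)\to\hat h(W,Y)\Bigr)=\colim_{C\to Y}\hat h(W,Y/C).
\]
This vanishes if $W$ or $Y$ lies in $\cC$, so it is a biexact functor on $\cC'$. The operation $h\mapsto h'$ is exact, and it takes $\map_\cC$ to $\map_{\cC'}$.

Let $W\in\cD_{\le0}$ and $Y\in\cD_{\ge0}$. By (b), each $C\to Y$ factors through some $C'\ge-e$ in $\cC$. So $\colim_{C\to Y}\map(W,C)$ is $(-e)$-connective. As $\map(W,Y)$ is connective, $\map_{\cC'}(W,Y)$ is $(1-e)$-connective. Thus $(\cC',\cS')$ has width $\le e-1$: condition (a) holds with the single generator $P$, and (b) holds with the maps $Y\to Y^+$.

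If $h$ is positive, so is $h'$. Indeed, for $W\in\cD_{\le0}$ and any $Y\in\cD$, a class in $\pi_{-1}h'(W,Y)$ comes from some $\pi_{-1}\hat h(W,Y/C)$. By \eqref{pos}, the spectrum $\hat h(W,(Y/C)^+)$ is connective. So the class is killed by the inflation $Y\simeq Y/C\to(Y/C)^+$ of $\cC'$.

\emph{Step 3: base change.} Let $f:\cC\to\mathcal E$ be an exact functor whose image generates $\mathcal E$ thickly, and let $h(C,C')=\map(fC,fC')$. Extend $f$ to ind-objects. Then $\map(fW,fY)=\hat h(W,Y)$. The thick subcategory generated by $fP$ contains $\mathcal E$ and is $\Perf(\hat h(P,P))$. Let $\mathcal E'$ be its quotient by $\mathcal E$. It receives a functor $f':\cC'\to\mathcal E'$ whose image generates it thickly.

The spectrum $\map_{\mathcal E'}(f'W,f'Y)$ may be computed from any presentation of $fY$ as a filtered colimit of objects of $\mathcal E$. Using $fY=\colim_{C\to Y}fC$, we find that it is $h'(W,Y)$. These constructions are functorial in $f$.

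\emph{Step 4: conclusion.} Apply Step 2 repeatedly to $(\cC_0,\cS_0)$. We get pairs $(\cC_j,\cS_j)$ of width $\le d-j$, objects $P_j$ for $j<d$, and biexact functors $h_j^F$. The latter are exact in $F$, and positive for connective $F$. Put
\[
\Lambda_jF=\hat h_j^F(P_j,P_j)\quad(j<d),\qquad\Lambda_dF=h_d^F(P_{d-1},P_{d-1}).
\]
These are connective for connective $F$, by \eqref{pos}. For $j=d$ we use that $P_{d-1}$ lies in $\cS_d$ and is $\ge0$ in $\cC_d$. For an algebra $R$, the image of $\cC_0\to\Perf(R)$ generates thickly, with mapping spectra $h_0^R$. Applying Step 3 repeatedly gives the algebra structures and the Verdier sequences.
\end{proof}

\end{document}
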